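\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\iprod}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\length}{Length}
\DeclareMathOperator{\Per}{Per}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{A Short Proof of the Duality of Caustics\\ in Minkowski Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Artstein-Avidan, Florentin, Ostrover and Rosen proved that every convex caustic of the Euclidean billiard in a smooth, centrally symmetric, strictly convex planar body $K$ has a dual convex caustic for the Minkowski billiard that $K$ induces in the unit disk. The two caustics share their perimeter, Lazutkin parameter and rotation number. We give a short proof of this theorem. The dual caustic is written as a convex hull, and its support function is found from the sign of a single integrand. The argument treats all convex caustics at once, with no approximation.
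\end{abstract}

\section{Introduction and Main Result}

In a Minkowski billiard, as defined by Gutkin and Tabachnikov~\cite{GT}, one convex body serves as the table and the support function of a second one measures length. Exchanging the two bodies gives a second billiard, and the trajectories of the two systems come in dual pairs. Throughout this note one of the bodies is the Euclidean unit disk $B$, and the other is a $C^1$-smooth, centrally symmetric, strictly convex body $K\subset\R^2$. Thus the $B$-billiard in $K$ is the ordinary one. Its dual, the $K$-billiard in $B$, records the successive directions of motion (see Section~\ref{sec:dynamics}).

For either system, a convex body in the interior of the table is a \emph{convex caustic} if each of its tangent (that is, supporting) lines is reflected to a tangent line. An oriented tangent line is \emph{positive} if the body lies on its left, and \emph{negative} otherwise.

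\begin{definition}[{\bf Dual Caustics}]\label{def:dual}
A convex $K$-caustic $C'$ in $B$ is dual to a convex $B$-caustic $C$ in $K$ if the trajectories positively tangent to $C'$ are exactly the duals of the trajectories positively tangent to $C$.
\end{definition}

The \emph{Lazutkin parameter} of $C$ is the number $\Per(\conv(q,C))-\Per(C)$, which is the same for all $q\in\partial K$. We reprove the main theorem of Artstein-Avidan, Florentin, Ostrover and Rosen~\cite[Theorem 1.4]{AFOR} in the following explicit form.

\begin{theorem}\label{thm:main}
Let $K\subset\R^2$ be a $C^1$-smooth, centrally symmetric, strictly convex body, and let $C$ be a convex $B$-caustic in $K$ with Lazutkin parameter $\lambda$. Then
\begin{equation}\label{eq:dual}
C'=\conv\left\{\frac{x-y}{\lambda+\length(\sigma)}\ :\
\begin{array}{l}\sigma\text{ is a counter-clockwise arc}\\ \text{of }\partial C\text{ from }x\text{ to }y\end{array}\right\}
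\end{equation}
is a convex $K$-caustic in $B$, dual to $C$. The caustics $C$ and $C'$ have equal rotation numbers, perimeters and Lazutkin parameters, where lengths in $B$ are measured with $h_K$.
\end{theorem}

The idea is as follows. Let $\tau$ be the unit tangent to $\partial K$ at $q$, and let $\theta$ be the angle between $\partial K$ and the tangents from $q$ to $C$. Duality amounts to the identity $h_{C'}(-\tau)=\cos\theta$. If $\tau_C$ is the unit tangent to $\partial C$, then $\iprod{\tau_C}{\tau}-\cos\theta$ is non-negative on the arc of $\partial C$ facing $q$ and non-positive elsewhere. Its integral over an arc is therefore largest for the arc facing $q$, and this is precisely the required identity.

\begin{remark}\label{rmk:sides}
Definition~\ref{def:dual} is the criterion for duality given in~\cite[Corollary 2.11]{AFOR}. The wording of~\cite[Definition 1.2]{AFOR} does not specify a side of tangency, but the proof there also verifies duality for one side. When $C=-C$, the body $C'$ serves both sides. When $C\ne-C$, no body can do so. Neither~\cite{AFOR} nor this note decides whether the latter case ever occurs; an example would answer a question of Arnold and Bialy~\cite[Question 1]{AB}. In the Appendix we prove these assertions and show that $C=-C$ unless the rotation number is rational with odd denominator.
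\end{remark}

\noindent{\bf Notations:} A convex body is compact and has interior points. We write $h_D(v)=\max_{x\in D}\iprod{x}{v}$ for the support function of $D$, and $n_D$ for its outer unit normal. Its perimeters in the Euclidean norm and in the norm $h_K$ are $\Per(D)$ and $\Per_{h_K}(D)$. We put $a_+=\max(a,0)$. Let $J$ be the counter-clockwise rotation by $\pi/2$, and let
\[
u(t)=(\cos t,\sin t),\qquad \nu(t)=-Ju(t)=-\dot u(t).
\]
The line through $x$ with direction $v$ is positively tangent to $D$ exactly when
\begin{equation}\label{eq:tangent}
\iprod{x}{-Jv}=h_D(-Jv).
\end{equation}
Let $\gamma:\R\to\partial K$ be a counter-clockwise Euclidean arc-length parametrization, of period $P$. We write $\tau(s)=\dot\gamma(s)=Jn_K(\gamma(s))=u(\varphi(s))$, with $\varphi$ continuous.

\medskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:prelim} discusses earlier work, sets up the dynamics, and proves the classical facts about the string construction that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:existence}. The Appendix concerns Remark~\ref{rmk:sides} only, and is not used in the proof.

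\section{Preliminaries and Background}\label{sec:prelim}

\subsection{Earlier Work}

Sufficiently smooth tables of positive curvature have many convex caustics, by a theorem of Lazutkin~\cite{Laz}. The duality of trajectories is due to Gutkin and Tabachnikov~\cite[Section 7]{GT}, and our sign conventions are those of~\cite{AFOR}. For an ellipse this duality is essentially Veselov's skew hodograph transformation (see~\cite[Section 3]{AST}). It always carries an invariant family of lines to an invariant family of lines. However, such a family need not have a convex envelope~\cite{Kni}, and the dual convex caustic may fail to exist when $B$ is replaced by another body~\cite[Theorem 1.6]{AFOR}.

The only earlier proofs of the theorem known to us are the two in~\cite{AFOR}. Both rest on the curve
\begin{equation}\label{eq:AFOR}
q\mapsto\frac{e-b}{|q-e|+|q-b|},\qquad q\in\partial K,
\end{equation}
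where $b$ and $e$ are the points at which the tangents from $q$ touch $C$. After solving the case of an ellipse, the authors show that this curve is simple and convex when $C$ is $C^2$-smooth with positive curvature, or is a polygon. They then pass to a Hausdorff limit. The parameters are compared by means of the symplectic form and the minimal action of a twist map.

Formula~\eqref{eq:dual} was suggested by~\eqref{eq:AFOR}, whose points are, up to sign, those contributed by the arcs facing points of $\partial K$. The new step is to admit all arcs and compare them, which is done in Proposition~\ref{prop:support}.

\subsection{The $(K,B)$-Billiard Dynamics}\label{sec:dynamics}

A $(K,B)$-billiard trajectory is a sequence $(q_i,p_i)\in\partial K\times\partial B$, $i\in\Z$, such that
\begin{equation}\label{eq:dynamics}
q_{i+1}-q_i\in\R_{>0}\cdot(-p_i),\qquad p_i-p_{i-1}\in\R_{>0}\cdot n_K(q_i).
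\end{equation}
So $(q_i)$ is an ordinary billiard trajectory in $K$, with unit velocities $-p_i$. The polygonal line $(p_i)$ is its \emph{dual} $K$-billiard trajectory in $B$. Each oriented chord of $K$ or of $B$ extends to such a sequence, uniquely up to a shift of the index. Both billiards are reversible: since $K=-K$, the sequences
\begin{equation}\label{eq:reverse}
(q_{1-i},-p_{-i})\qquad\text{and}\qquad(-q_{1-i},p_{-i})
\end{equation}
also satisfy~\eqref{eq:dynamics}.

\subsection{Parameters of Caustics}

The positive tangents to a caustic define a homeomorphism of the boundary of the table, which sends the initial point of a chord to its terminal point. Its Poincar\'e rotation number is the \emph{rotation number} of the caustic. The \emph{perimeter} of a $K$-caustic $C'$ in $B$ is $\Per_{h_K}(C')$. Its \emph{Lazutkin parameter} is $\Per_{h_K}(\conv(p,C'))-\Per_{h_K}(C')$, where $p\in\partial B$. Independence of $p$ will come out of our computation.

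The only result we quote is that the mixed area $V(D,E)=\frac12\int_{\partial D}h_E(n_D)$ of two planar convex bodies is symmetric in $D$ and $E$ (see~\cite[Section 5.1]{Sch}). As $\Per_{h_K}(D)=\int_{\partial D}h_K(Jn_D)=2V(JD,K)$, the symmetry gives
\begin{equation}\label{eq:cauchy}
\Per_{h_K}(D)=\int_0^Ph_D(-\tau(s))\,ds,\qquad \Per(D)=\int_0^{2\pi}h_D(\nu(t))\,dt.
\end{equation}
The second identity, Cauchy's formula, is the case $K=B$ of the first.

\subsection{The String Construction}\label{sec:string}

Fix a convex $B$-caustic $C$ in $K$, and put $h(t)=h_C(\nu(t))$. The positive tangent to $C$ with direction $u(t)$ is
\[
\ell_t=\{x:\iprod{x}{\nu(t)}=h(t)\}.
\]
Exactly two tangent lines to $C$ pass through $\gamma(s)$, and the reflection at $\gamma(s)$ permutes them. They cannot both be normal to $\partial K$, so it exchanges them. Hence $C$ is seen from $\gamma(s)$ in a cone whose sides have directions $u(\beta(s))$ and $-u(\alpha(s))$, where
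\[
\alpha=\varphi-\theta,\qquad\beta=\varphi+\theta,\qquad 0<\theta(s)<\pi/2.
\]
The line $\ell_{\alpha(s)}$ exits $K$ at $\gamma(s)$, and is reflected to $\ell_{\beta(s)}$, which enters $K$ there.

The exit point and the entry point of $\ell_t$ thus define continuous bijections $\R/2\pi\Z\to\partial K$. Their inverses are continuous, so $\theta$ is continuous. The functions $\alpha$ and $\beta$ lift these inverses and gain $2\pi$ over each period, so they are increasing homeomorphisms of $\R$. Since $\iprod{u(t)}{\tau}=\cos(t-\varphi)$, we have
\begin{equation}\label{eq:sign}
\iprod{u(t)}{\tau(s)}>\cos\theta(s)\quad\Longleftrightarrow\quad t\in(\alpha(s),\beta(s))+2\pi\Z,
\end{equation}
and $\iprod{u(t)}{\tau(s)}=\cos\theta(s)$ for $t=\alpha(s),\beta(s)$.

The following lemma is classical. Part (i) is the string construction (see~\cite[Theorem 2]{AB} for its history in this generality). For (ii) and (iii), compare~\cite[Section 3.2]{Sib} and~\cite[Propositions 2.17 and 2.18]{AFOR}. The proof is the usual differentiation of the two halves of the string (see, e.g.,~\cite[Section 2.1.2]{IT}), arranged so that $C$ need not be smooth.

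\begin{lemma}\label{lem:string}
With the above notations:
\begin{itemize}
\item[(i)] $\lambda=\Per(\conv(q,C))-\Per(C)$ is positive and independent of $q\in\partial K$.
\item[(ii)] $\int_0^P\cos\theta\,ds=\Per(C)$.
\item[(iii)] If $\beta(s_0)=\alpha(s_1)$, then $\int_{s_0}^{s_1}\cos\theta\,ds=|\gamma(s_1)-\gamma(s_0)|-\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:string}}]
For $\psi\in\{\alpha,\beta\}$ set
\[
F_\psi(s)=\iprod{\gamma(s)}{u(\psi(s))}+\int_0^{\psi(s)}h(t)\,dt.
\]
We integrate by parts in the Riemann--Stieltjes sense and substitute $t=\psi(s)$. Both steps are valid because $\psi$ is an increasing homeomorphism. For any $s<s'$ this gives
\[
\int_s^{s'}\cos\theta=\int_s^{s'}\iprod{u(\psi)}{d\gamma}
=\iprod{\gamma}{u(\psi)}\Big|_s^{s'}+\int_{\psi(s)}^{\psi(s')}\iprod{\gamma(\psi^{-1}(t))}{\nu(t)}\,dt.
\]
The last integrand is $h(t)$, as $\gamma(\psi^{-1}(t))\in\ell_t$. So $F_\alpha$ and $F_\beta$ are both primitives of $\cos\theta$. Each gains $\int_0^{2\pi}h=\Per(C)$ over a period, which proves (ii).

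Let $q=\gamma(s)$. We have $\iprod{q}{\nu(t)}>h(t)$ exactly when $\nu(t)$ makes an obtuse angle with both sides of the cone at $q$. This means $\sin(t-\beta)<0<\sin(t-\alpha)$, that is, $t\in(\alpha,\beta)+2\pi\Z$. By Cauchy's formula,
\[
\Per(\conv(q,C))-\Per(C)=\int_{\alpha(s)}^{\beta(s)}\bigl(\iprod{q}{\nu(t)}-h(t)\bigr)\,dt=F_\alpha(s)-F_\beta(s).
\]
The integral is positive and the right-hand side is constant, which proves (i).

Finally, if $\beta(s_0)=\alpha(s_1)=t$, the integral in (iii) equals
\[
F_\beta(s_1)-F_\beta(s_0)=F_\alpha(s_1)-F_\beta(s_0)-\lambda=\iprod{\gamma(s_1)-\gamma(s_0)}{u(t)}-\lambda,
\]
and $u(t)$ is the direction of the chord from $\gamma(s_0)$ to $\gamma(s_1)$.
\end{proof}

\section{Existence of Dual Caustics}\label{sec:existence}

We use~\eqref{eq:sign} twice. With $s$ fixed it yields the support function of $C'$, and with $t$ fixed it yields the Lazutkin parameter of $C'$.

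\subsection{The Support Function}

\begin{proposition}\label{prop:support}
The set $C'$ defined by~\eqref{eq:dual} is a convex body in the interior of $B$, and
\[
h_{C'}(-\tau(s))=\cos\theta(s)\qquad\text{for all }s.
\]
\end{proposition}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:support}}]
Fix $q=\gamma(s)$, and choose $b\in C\cap\ell_{\alpha}$ and $e\in C\cap\ell_{\beta}$. Let $\sigma_0$ be the counter-clockwise arc of $\partial C$ from $b$ to $e$. Replacing $\sigma_0$ by the broken line $bqe$ turns $\partial C$ into the boundary of $\conv(q,C)$. The vectors $q-b$ and $e-q$ both make the angle $\theta$ with $\tau$. Therefore
\begin{equation}\label{eq:facing}
\iprod{e-b}{\tau}=\bigl(|q-b|+|e-q|\bigr)\cos\theta=\bigl(\lambda+\length(\sigma_0)\bigr)\cos\theta.
\end{equation}

The counter-clockwise unit tangent $\tau_C$ exists almost everywhere on $\partial C$. By convexity, its angle lies in $[\alpha,\beta]$ on $\sigma_0$, and in $[\beta,\alpha+2\pi]$ on the rest of $\partial C$. By~\eqref{eq:sign}, the function $g=\iprod{\tau_C}{\tau}-\cos\theta$ is non-negative on $\sigma_0$ and non-positive off $\sigma_0$. Hence, for every counter-clockwise arc $\sigma$ from $x$ to $y$,
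\[
\iprod{y-x}{\tau}-\length(\sigma)\cos\theta=\int_\sigma g\ \le\ \int_{\sigma_0}g=\lambda\cos\theta,
\]
where the last equality is~\eqref{eq:facing}. In other words,
\[
\Bigl\langle\frac{x-y}{\lambda+\length(\sigma)},-\tau\Bigr\rangle\le\cos\theta,
\]
with equality for $\sigma=\sigma_0$. This proves the formula for $h_{C'}$.

An arc is specified by its initial point and its length in $[0,\Per(C)]$, so $C'$ is compact. It lies in the interior of $B$ because $|x-y|<\lambda+\length(\sigma)$. It has the origin as an interior point because $\cos\theta>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\emph{Duality.} Let $(q_i,p_i)$ satisfy~\eqref{eq:dynamics}, and write $q_i=\gamma(s)$. The chord $p_{i-1}p_i$ has direction $n_K(q_i)$, and $-Jn_K(q_i)=-\tau(s)$. By~\eqref{eq:tangent} and Proposition~\ref{prop:support}, this chord is positively tangent to $C'$ if and only if
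\[
\iprod{-p_i}{\tau(s)}=\cos\theta(s).
\]
Since $-p_i$ is a unit vector pointing into $K$, this says that $-p_i=u(\beta(s))$, i.e., that the chord $q_iq_{i+1}$ is positively tangent to $C$. The latter holds for all $i$ or for none. So a trajectory in $B$ with one chord positively tangent to $C'$ has all its chords positively tangent to $C'$, and by reversibility the same is true for negative tangency. Thus $C'$ is a $K$-caustic, and it is dual to $C$.

\medskip
\noindent\emph{Rotation number.} The positive tangents to $C$ act on $\partial K$ by $\alpha^{-1}\circ\beta$ in the coordinate $s$. The positive tangents to $C'$ join $-u(\alpha(s))$ to $-u(\beta(s))$, so they act on $\partial B$ by $\beta\circ\alpha^{-1}$ in the coordinate $t\mapsto-u(t)$. The increasing homeomorphism $\alpha$ conjugates these two circle maps, so their rotation numbers agree.

\medskip
\noindent\emph{Perimeter.} By~\eqref{eq:cauchy}, Proposition~\ref{prop:support} and Lemma~\ref{lem:string}(ii),
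\[
\Per_{h_K}(C')=\int_0^P\cos\theta\,ds=\Per(C).
\]

\noindent\emph{Lazutkin parameter.} Let $p=-u(t)\in\partial B$, and put $s_0=\beta^{-1}(t)$ and $s_1=\alpha^{-1}(t)$. The support function of $\conv(p,C')$ at $-\tau$ is the larger of $\iprod{u(t)}{\tau}$ and $\cos\theta$. By~\eqref{eq:sign}, the first exceeds the second exactly for $s\in(s_0,s_1)+P\Z$. So~\eqref{eq:cauchy} and Lemma~\ref{lem:string}(iii) give
\begin{align*}
\Per_{h_K}(\conv(p,C'))-\Per_{h_K}(C')
&=\int_0^P\bigl(\iprod{u(t)}{\tau}-\cos\theta\bigr)_+\,ds\\
&=|\gamma(s_1)-\gamma(s_0)|-\int_{s_0}^{s_1}\cos\theta\,ds=\lambda.
\end{align*}
The theorem follows. \qed

\begin{remark}
The proof also covers a caustic that degenerates to a segment, whose boundary is then traversed twice. One allows $\theta=\pi/2$ at the two points of $\partial K$ collinear with $C$. There the line of $C$ is normal to $\partial K$, and both sides of the formula in Proposition~\ref{prop:support} vanish. The dual caustic is then a segment as well.
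\end{remark}

\section{Appendix: the two sides of tangency}

Here we justify Remark~\ref{rmk:sides}. Part (iii) below uses the familiar fact that a billiard map preserves the areas of the regions between two invariant curves.

\begin{proposition}\label{prop:sides}
Let $C$ and $C'$ be as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[(i)] A trajectory is negatively tangent to $C$ if and only if its dual is negatively tangent to $-C'$.
\item[(ii)] There is a convex body tangent to the duals of all trajectories tangent to $C$, on either side, if and only if $C=-C$. In that case this body is $C'=-C'$.
\item[(iii)] If $C\ne-C$, then the rotation number of $C$ is rational with odd denominator.
\end{itemize}
\end{proposition}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:sides}}]
For (i), apply Theorem~\ref{thm:main} to the first sequence in~\eqref{eq:reverse}.

A body as in (ii) is tangent to every tangent line of $C'$ and of $-C'$, so it equals both. Thus it exists if and only if $C'=-C'$. By Proposition~\ref{prop:support}, this means that
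\[
\delta(s)=\cos\theta(s)-\cos\theta(s+P/2)
\]
vanishes identically. Now $\theta(s+P/2)$ is the angle function of the caustic $-C$, and a caustic is determined by its angle function. This proves (ii).

For (iii), work on $\R/P\Z$, with $f=\alpha^{-1}\circ\beta$ and $A(s)=s+P/2$. Since $\delta\circ A=-\delta$ and $\delta\not\equiv0$, the zero set $Z$ of $\delta$ is non-empty and proper. A positive tangent to $C$ is positively tangent to $-C$ if and only if its entry point lies in $Z$, and likewise for its exit point. Hence $f(Z)=Z$.

The caustics $C$ and $-C$ have the same Lazutkin parameter, so Lemma~\ref{lem:string}(iii) gives $\int_s^{f(s)}\delta=0$ for $s\in Z$. It follows that $f$ permutes the components $I$ of the complement of $Z$ and preserves the non-zero numbers $m(I)=\int_I\delta$. The map $A$ also permutes these components, but changes the sign of $m$.

Fix a value taken by $|m|$. Finitely many components have this value, and $A$ pairs them off, so there are $2N$ of them for some $N\ge1$. In their cyclic order, $A$ acts as the shift by $N$, and $f$ acts as a shift of some order $d$. The rotation number of $f$ is then rational with denominator $d$. If $d$ were even, $f^{d/2}$ would act as the shift by $N$ and would change the sign of $m$, which is impossible.
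\end{proof}

\begin{thebibliography}{9}

\bibitem{AST} A. Akopyan, R. Schwartz, S. Tabachnikov, \emph{Billiards in ellipses revisited}, arXiv:2001.02934.

\bibitem{AB} M. Arnold, M. Bialy, \emph{Non-smooth convex caustics for Birkhoff billiard}, arXiv:1708.04280.

\bibitem{AFOR} S. Artstein-Avidan, D. Florentin, Y. Ostrover, D. Rosen, \emph{Duality of caustics in Minkowski billiards}, Nonlinearity 31 (2018), 1197--1226. Statements are numbered as in arXiv:1707.04007.

\bibitem{GT} E. Gutkin, S. Tabachnikov, \emph{Billiards in Finsler and Minkowski geometries}, J. Geom. Phys. 40 (2002), 277--301.

\bibitem{IT} I. Izmestiev, S. Tabachnikov, \emph{Ivory's theorem revisited}, arXiv:1610.01384.

\bibitem{Kni} O. Knill, \emph{On nonconvex caustics of convex billiards}, Elem. Math. 53 (1998), 89--106.

\bibitem{Laz} V. F. Lazutkin, \emph{The existence of caustics for a billiard problem in a convex domain}, Math. USSR Izv. 7 (1973), 185--214.

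\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Sib} K. F. Siburg, \emph{The Principle of Least Action in Geometry and Dynamics}, Lecture Notes in Math. 1844, Springer, 2004.

\end{thebibliography}

\end{document}
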